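# A short proof of the existence of square Heffter arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that a Heffter array $H(n;k)$ exists if and only if $3\le k\le n$. The construction is explicit, uses no earlier existence result, and has no sporadic cases. It always fills $k$ consecutive diagonals, so it also yields rectangular Heffter arrays $H(m,n;s,k)$ for all admissible parameters with $\gcd(s,k)\ge3$.

## 1. Introduction

Let $n,k$ be positive integers. A *Heffter array* $H(n;k)$, introduced by Archdeacon [1], is a partially filled $n\times n$ array of integers such that

- every row and every column has $k$ filled cells;
- every row sum and every column sum is divisible by $2nk+1$;
- for each $x\in\{1,\dots,nk\}$, either $x$ or $-x$ appears.

**Theorem.** *An $H(n;k)$ exists if and only if $3\le k\le n$. In that case there is one whose filled cells are exactly $k$ consecutive cyclic diagonals.*

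### Previous work

The existence statement is the main theorem of Cavenagh, Dinitz, Donovan and Yazıcı [4]. Its known proof occupies four papers.

- Archdeacon, Dinitz, Donovan and Yazıcı [3] and Dinitz and Wanless [5] treat $nk\equiv0,3\pmod4$.
- Archdeacon, Boothby and Dinitz [2] treat $k=n$.
- The paper [4] treats the remaining parameters in five families. It includes an appendix of thirteen individual arrays, of orders up to $30$.

This is the proof referred to in the survey [8], and I know of no simpler one. Later constructions [10, 11, 12] obtain the stronger property of global simplicity in particular congruence classes.

### What is new

Sections 2 and 3 prove the whole theorem from scratch, including the cases that [4] takes from [2, 3, 5].

The main idea, for $k\ge4$, is to represent the nonzero residues modulo $2nk+1$ by the **odd** numbers $\pm1,\pm3,\dots,\pm(2nk-1)$. These split into arithmetic progressions that can be laid along diagonals so that all variable terms cancel identically. No row or column is exceptional, and the residue of $n$ modulo $4$ plays no role. For $k=3$, one zigzag construction covers every $n\ge3$.

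As far as I know, the assertion about consecutive diagonals is also new in this generality. Section 4 gives a consequence. The papers [3, 5] show in addition that the sums can be made zero in $\mathbb Z$ when $nk\equiv0,3\pmod 4$. That is a separate statement, which we neither use nor reprove.

Several ingredients have earlier sources. Adding four diagonals at a time comes from [3], and letting the line sum grow with the modulus comes from [4]. The ordering (5) below is the classical one behind magic labellings of odd cycles [6]. The zigzag in Section 3 is the standard graceful labelling of a path [9]. For $n\equiv0,1\pmod4$, that section is essentially a repackaging of Youngs's ladder current graphs, as used in [3].

### Necessity and conventions

Clearly $k\le n$ is necessary. There are $nk$ filled cells, so each of $1,\dots,nk$ occurs exactly once as an absolute value. A sum of one or two entries is therefore nonzero and has absolute value less than $2nk+1$. Hence $k\ge3$.

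For the constructions, index rows and columns by $\mathbb Z_n$. A *line* is a row or a column. A *band of width $k\le n$* is specified by listing each row $i$ as
$$\big(a_0(i),\,a_1(i),\,\dots,\,a_{k-1}(i)\big),$$
where $a_j(i)$ is placed in cell $(i,i+j)$. Every line has $k$ filled cells, and column $c$ has sum
$$a_0(c)+a_1(c-1)+\dots+a_{k-1}(c-k+1).\tag{1}$$

It suffices to find a band whose line sums vanish modulo $v=2nk+1$ and whose entries represent each pair $\{x,-x\}$ of nonzero residues once. Reducing the entries modulo $v$ into $[-nk,nk]$ then gives an $H(n;k)$.

## 2. The case $k\ge4$

The negatives of $1,3,\dots,v-2$ modulo $v$ are $v-1,v-3,\dots,2$. So these odd numbers represent each pair $\{x,-x\}$ once, and the following proposition proves the theorem for $k\ge4$.

**Proposition.** *For $4\le k\le n$ there is a band of width $k$ whose entries have absolute values $1,3,\dots,2nk-1$, and in which every line has sum $0$ if $k$ is even and $2nk+1$ if $k$ is odd.*

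*Proof.* Write $O(a,b)$ for the set of odd integers strictly between $a$ and $b$, and put
$$I_n=\{1-n,\ 3-n,\ \dots,\ n-1\}.$$
Then $|I_n|=n$ and $I_n=-I_n$. We use three facts:
$$jn+I_n=O\big((j-1)n,(j+1)n\big)\quad\text{for odd }j,\tag{2}$$
$$(2n-1+2I_n)\cup(2n+1+2I_n)=O(0,4n),\tag{3}$$
$$\{\,|1+2x|:x\in I_n\}=O(0,2n).\tag{4}$$
The first is immediate. The two sets in (3) are $\{1,5,\dots,4n-3\}$ and $\{3,7,\dots,4n-1\}$. For (4), the $n$ numbers $1+2x$ are odd, lie between $-2n$ and $2n$, and are congruent to each other modulo $4$. Thus no two are negatives of each other.

Choose a bijection $i\mapsto w_i$ from $\mathbb Z_n$ to $I_n$. If $n$ is even, any bijection will do. If $n$ is odd, take
$$w_i=\begin{cases}i&\text{for even }i,\\ i-n&\text{for odd }i,\end{cases}\qquad 0\le i\le n,\tag{5}$$
which is consistent because $w_0=w_n=0$. In this case $w_i+w_{i+1}=2i+1-n$ for $0\le i<n$, so these sums also run through $I_n$.

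In describing row $i$ we abbreviate
$$x=w_i,\qquad y=w_{i+1},\qquad z=w_{i+2}.$$
As $i$ varies, each of $x,y,z$ runs through $I_n$. If $n$ is odd, so do $x+y$ and $y+z$.

**Step 1: from $k$ to $k+4$.** Suppose we have a band of width $k$ with the required properties, and $k+4\le n$. We allow the empty band, with $k=0$. Put $\varepsilon=(-1)^k$ and append to row $i$ the four entries
$$\varepsilon(2k+1)n+x,\qquad -(2k+3)n-y,\qquad -\varepsilon(2k+5)n-x,\qquad (2k+7)n+y .$$
By (2), the new absolute values form $O(2kn,\,2(k+4)n)$.

The variable terms cancel in each row. By (1), they contribute
$$w_{c-k}-w_{c-k}-w_{c-k-2}+w_{c-k-2}=0$$
to column $c$. So every line sum increases by the sum of the four constants, which is $4n(1-\varepsilon)$. This is $0$ for even $k$ and $8n$ for odd $k$, as required.

It remains to treat $k=5,6,7$.

**Step 2: $k=6$, $k=7$, and $k=5$ with $n$ odd.** Take row $i$ to be
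$$
\begin{array}{ll}
k=5:&\big(3n+x,\ \ 5n-(x+y),\ \ 1+2y,\ \ -7n-(y+z),\ \ 9n+z\big),\\[4pt]
k=6:&\big(2n-1+2x,\ \ 2n+1-2y,\ \ 5n-x,\ \ -7n+y,\ \ 9n-x,\ \ -11n+y\big),\\[4pt]
k=7:&\big(-3n+x,\ \ -5n-y,\ \ 7n-x,\ \ 1+2y,\ \ -9n-z,\ \ 11n-y,\ \ 13n+z\big).
\end{array}
$$

For $k=5,7$, the entries $1+2y$ supply the absolute values $O(0,2n)$, by (4). For $k=6$, the first two positions supply $O(0,4n)$, by (3). In each case the other positions supply the rest of $O(0,2kn)$, by (2).

The variable terms cancel in each row. By (1), their contribution to column $c$ is
$$
\begin{array}{ll}
k=5:& w_c-(w_{c-1}+w_c)+2w_{c-1}-(w_{c-2}+w_{c-1})+w_{c-2}=0,\\[3pt]
k=6:& 2w_c-2w_c-w_{c-2}+w_{c-2}-w_{c-4}+w_{c-4}=0,\\[3pt]
k=7:& w_c-w_c-w_{c-2}+2w_{c-2}-w_{c-2}-w_{c-4}+w_{c-4}=0.
\end{array}
$$
So every line sum equals the sum of the constants, which is $10n+1$, $0$ and $14n+1$ respectively.

**Step 3: $k=5$ with $n=2m$.** Here we use progressions of half the length. Let $t\mapsto u_t$ be any bijection from $\mathbb Z_m$ to $I_m$. Writing now $x=u_t$ and $y=u_{t+1}$, take
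$$
\begin{array}{ll}
\text{row }2t:&\big(-15m+x,\ \ 5m-x,\ \ 17m-y,\ \ 11m-y,\ \ 1+2m+2y\big),\\[4pt]
\text{row }2t+1:&\big(1-2m+2x,\ \ 7m-x,\ \ -13m-x,\ \ 9m-y,\ \ 19m+y\big).
\end{array}
$$

Since $(I_m+m)\cup(I_m-m)=I_n$, the entries $1+2m+2y$ and $1-2m+2x$ together supply the absolute values $O(0,2n)$, by (4). The other eight constants are $5m,7m,\dots,19m$ up to sign. By (2) with $m$ in place of $n$, those entries supply $O(4m,20m)=O(2n,10n)$.

Both rows have sum $20m+1=10n+1$. By (1), columns $2t$ and $2t+1$ have sums
$$(-15m+u_t)+(7m-u_{t-1})+(17m-u_t)+(9m-u_{t-1})+(1+2m+2u_{t-1}),$$
$$(1-2m+2u_t)+(5m-u_t)+(-13m-u_{t-1})+(11m-u_t)+(19m+u_{t-1}).$$
Both equal $20m+1$. ∎

## 3. The case $k=3$

Now $v=6n+1$, and we use the usual representatives $1,\dots,3n$. Write $[a,b]=\{a,a+1,\dots,b\}$.

**Lemma.** *Let $p,q$ be integers. Label the vertices of a cycle of length $n\ge3$, in order, by integers $x_i$ $(i\in\mathbb Z_n)$. Mark some edges, leaving an even number unmarked. Then there is a band of width $3$ with all line sums $0$ whose entries are, up to sign,*

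- *$x+p$ and $x+q$, for each vertex $x$;*
- *$x-x'$, for each unmarked edge $xx'$;*
- *$x+x'+p+q$, for each marked edge $xx'$.*

*Proof.* Since the number of unmarked edges is even, we can colour the vertices black and white so that the colour changes exactly across the unmarked edges. Put
$$(r_i,s_i)=\begin{cases}(x_i+p,\ x_i+q)&\text{if vertex $i$ is black},\\ (-x_i-q,\ -x_i-p)&\text{if vertex $i$ is white}.\end{cases}$$
In both cases $r_i-s_i=p-q$. Let row $i$ be
$$(s_i,\ \ -s_i-r_{i+1},\ \ r_{i+1}).$$
Each row has sum $0$, and column $c$ has sum $s_c-(s_{c-1}+r_c)+r_{c-1}=0$. Finally, $s_i+r_{i+1}$ equals $\pm(x_i-x_{i+1})$ if the two colours differ, and $\pm(x_i+x_{i+1}+p+q)$ if they agree. ∎

We apply the lemma to cycles built from the zigzag path
$$Z_\ell=(0,\ \ell,\ 1,\ \ell-1,\ \dots,\ \ell/2),\qquad \ell\text{ even}.$$
Its vertex set is $[0,\ell]$. Its edges have differences $\ell,\ell-1,\dots,1$, and their sums are alternately $\ell$ and $\ell+1$. So the edge of difference $d$ has sum $\ell$ if $d$ is even and $\ell+1$ if $d$ is odd.

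Throughout, take $p=2n+1$.

**Odd $n\ge3$.** Close $Z_{n-1}$ to a cycle. The closing edge has difference $d=(n-1)/2$. Mark just one edge, namely the edge of the path $Z_{n-1}$ with this same difference.

The $n-1$ unmarked edges give $[1,n-1]$, and the numbers $x+p$ give $[2n+1,3n]$. It remains to obtain $[n,2n]$.

- If $d$ is even, take $q=-2n$. The numbers $|x+q|$ give $[n+1,2n]$, and the marked edge gives $(n-1)+p+q=n$.
- If $d$ is odd, take $q=n$. The numbers $x+q$ give $[n,2n-1]$, and the marked edge gives $n+p+q=4n+1\equiv-2n\pmod v$.

**Even $n\ge4$.** Take $q=-2n$, so that $p+q=1$. Close $Z_{n-2}$ to a cycle through one new vertex $h\in\{n-1,n\}$, chosen so that
$$d=h-(n/2-1)$$
is even. Thus $d$ is the difference on the edge joining the last vertex of the path to $h$. We have $2\le d\le n-2$, since $d=2$ when $n=4$ and $n/2\le d\le n/2+1$ in general. Mark two edges: the edge of $Z_{n-2}$ with difference $d$, and the edge joining $h$ to $0$.

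The $n-2$ unmarked edges give $[1,n-2]$, and the marked edge of the path gives $(n-2)+1=n-1$. The vertices of the path give $[n+2,2n]$ and $[2n+1,3n-1]$.

The other marked edge and the vertex $h$ give the three numbers
$$h+1,\qquad 2n-h,\qquad 2n+1+h.$$
If $h=n-1$, these are $n,\ n+1,\ 3n$. If $h=n$, they are $n+1,\ n,\ 3n+1$, and $3n+1\equiv-3n\pmod v$.

In every case the entries are $1,\dots,3n$ up to sign modulo $v$. This completes the proof of the Theorem. ∎

*Example.* For $n=6$ the cycle is $(0,4,1,3,2,6)$, with marked edges $\{0,4\}$ and $\{6,0\}$. The lemma gives the following array, which is an $H(6;3)$ once $19$ is reduced to $-18$ modulo $37$.
$$
\begin{array}{|r|r|r|r|r|r|}\hline
-12&-5&17&&&\\\hline
&-8&-3&11&&\\\hline
&&-14&-2&16&\\\hline
&&&-9&-1&10\\\hline
19&&&&-15&-4\\\hline
-7&13&&&&-6\\\hline
\end{array}
$$

## 4. A consequence for rectangular arrays

A Heffter array $H(m,n;s,k)$ is defined like an $H(n;k)$, except that it is $m\times n$, with $s$ filled cells in each row and $k$ in each column. Archdeacon [1] conjectured that one exists whenever
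$$3\le s\le n,\qquad 3\le k\le m,\qquad ms=nk.\tag{6}$$

Morini and Pellegrini [7, §3] proved the following reduction. Suppose that (6) holds, and let $d=\gcd(s,k)$. If there is an $H(nk/d;\,d)$ whose filled cells are $d$ consecutive cyclic diagonals, then there is an $H(m,n;s,k)$. One simply moves the entry in cell $(i,j)$ to cell $(i\bmod m,\ j\bmod n)$.

Since $nk/d\ge n\ge d$, our Theorem supplies the required square array whenever $d\ge3$.

**Corollary.** *If (6) holds and $\gcd(s,k)\ge3$, then an $H(m,n;s,k)$ exists.*

The arrays $H(m,n;s,k)$ obtained in [7] all have $nk\equiv0,3\pmod4$. The corollary needs no congruence condition.

## References

1. D. S. Archdeacon, *Heffter arrays and biembedding graphs on surfaces*, Electron. J. Combin. 22 (2015), #P1.74.
2. D. S. Archdeacon, T. Boothby and J. H. Dinitz, *Tight Heffter arrays exist for all possible values*, J. Combin. Des. 25 (2017), 5–35.
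3. D. S. Archdeacon, J. H. Dinitz, D. M. Donovan and E. Ş. Yazıcı, *Square integer Heffter arrays with empty cells*, Des. Codes Cryptogr. 77 (2015), 409–426.
4. N. J. Cavenagh, J. H. Dinitz, D. M. Donovan and E. Ş. Yazıcı, *The existence of square non-integer Heffter arrays*, Ars Math. Contemp. 17 (2019); arXiv:1808.02588.
5. J. H. Dinitz and I. M. Wanless, *The existence of square integer Heffter arrays*, Ars Math. Contemp. 13 (2017), 81–93.
6. A. Kotzig and A. Rosa, *Magic valuations of finite graphs*, Canad. Math. Bull. 13 (1970), 451–461.
7. F. Morini and M. A. Pellegrini, *Rectangular Heffter arrays: a reduction theorem*, arXiv:2107.08857.
8. A. Pasotti and J. H. Dinitz, *A survey of Heffter arrays*, arXiv:2209.13879.
9. A. Rosa, *On certain valuations of the vertices of a graph*, in Theory of Graphs (Rome, 1966), Gordon and Breach, 1967, 349–355.
10. *Globally simple Heffter arrays $H(n;k)$ when $k\equiv0,3 \pmod 4$*, arXiv:1906.07366 (2019).
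11. *Globally simple Heffter arrays $H(n;k)$ with $k\equiv1\pmod4$*, arXiv:2604.20252 (2026).
12. *Globally simple Heffter arrays $H(n;k)$ with $k\equiv2\pmod4$*, arXiv:2611.12215 (2026).
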